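\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{On the action of the symmetric group on the free LAnKe: beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
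Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear part, with $k$ brackets, of the free LAnKe (Filippov $n$-algebra). Maliakas and Stergiopoulou, and independently Friedmann, Hanlon and Wachs, proved that for $n\ge k$ every irreducible summand of $\rho_{n,k}$ has $k$ columns. We study the least number $c(n,k)$ of columns of a summand for arbitrary $n$ and $k$. We show that for $k>n$ the difference $k-c(n,k)$ has order $k/n$, up to a factor $O((\log k/\log\log k)^2)$. In particular the condition $n\ge k$ is necessary, as conjectured by Friedmann, Hanlon, Stanley and Wachs. We also show that $c(n,k)\to\infty$ with $k$ for every $n\ge3$, which disproves a conjecture of Friedmann, Hanlon and Wachs. Finally, we describe exactly the summands of $\rho_{k-1,k}$ with fewer than $k$ columns, and we decompose $\rho_{n,5}$ for all $n$.
\end{abstract}
\maketitle
\tableofcontents

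\section{Introduction}
In 1985 Filippov \cite{Fi} introduced an $n$-ary analogue of Lie algebras. Its free objects give a family of representations of the symmetric groups that begins with the classical Lie representation. This family has been investigated by Friedmann, Hanlon, Stanley and Wachs \cite{FHSW}, by Friedmann, Hanlon and Wachs \cite{FHW}, and by Maliakas and Stergiopoulou \cite{MS1,MS2}.

Let $n\ge2$. A \textit{LAnKe}, or \textit{Filippov $n$-algebra}, is a vector space with a skew-symmetric $n$-linear bracket such that
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,[x_i,y_1,\dots,y_{n-1}],\dots,x_n].
\end{equation}
Put $m=(n-1)k+1$. A \textit{bracketed permutation} is a bracketed word in which each of $m$ given letters occurs once; it has $k$ brackets. These words span the multilinear component $\mathrm{Lie}_n(m)$ of the free LAnKe. The symmetric group $\Sg_m$ acts by permuting the letters, and we write $\rho_{n,k}$ for this representation. The multiplicities of the Specht modules $S^\lambda$ in $\rho_{n,k}$ are the same over all fields of characteristic zero, so we work over $\C$. The rows and columns of $S^\lambda$ are those of its Young diagram. We define
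\[c(n,k):=\text{the least number of columns of an irreducible summand of }\rho_{n,k}.\]

\subsection{Motivation}
Let $\beta_{n,k}$ be obtained from $\rho_{n-1,k}$ by placing a row of length $k$ on top of the diagram of each irreducible summand, where $\rho_{1,k}=S^{(1)}$.

\begin{theorem}[{\cite[Theorem 1.5]{FHW}}]\label{dec}
We have $\rho_{n,k}\simeq\beta_{n,k}\oplus\gamma_{n,k}$, where every irreducible summand of $\gamma_{n,k}$ has at most $k-1$ columns.
\end{theorem}

Our starting point is the main theorem of Maliakas and Stergiopoulou. Its second part was proved independently in \cite[Theorem 1.4]{FHW}, and the case $k=2$, where $\rho_{n,2}\simeq S^{(2^{n-1},1)}$, is \cite[Theorem 1.3]{FHSW}.

\begin{theorem}[{\cite[Theorem 6.1]{MS2}}]\label{MS}
Let $k\ge2$.
\begin{enumerate}
\item The module $\rho_{n,k}$ is a quotient of the skew Specht module of shape
\[(k^{n-1},k-1,k-2,\dots,1)/(k-1,k-2,\dots,2).\]
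\item If $n\ge k$, then $\gamma_{n,k}=0$, that is, $c(n,k)=k$.
\end{enumerate}
\end{theorem}

The longest row of this skew shape has $\min(n,k)$ cells, so the theorem gives
\begin{equation}\label{old}c(n,k)\ge\min(n,k).\end{equation}
Two conjectures have been made about the range $n<k$.

\begin{conjecture}[{\cite[Conjecture 4.2]{FHSW}}]\label{conjA}
If $n<k$, then $\gamma_{n,k}\ne0$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.6]{FHW}}]\label{conjB}
If $n\le r<k$, then some irreducible summand of $\gamma_{n,k}$ has exactly $r$ columns.
\end{conjecture}

The first was verified in \cite{FHSW} for $n=2$ and for $k\le4$. The second would imply that (\ref{old}) is always an equality. The decomposition of $\rho_{n,k}$ is known for $n=2$ \cite{KW} and for $k\le4$ \cite{FHSW,FHW,MS1,MS2}.

\subsection{Results}
Our main result is Theorem \ref{main}. Its first part is an estimate for all $n,k\ge2$. If $j$ is the least integer with $j!\ge k$, then
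\begin{equation}\label{new}
\Big\lfloor\frac{k-1}{n}\Big\rfloor\ \le\ k-c(n,k)\ <\ \frac{36\,j^2\,k}{n-1}.
\end{equation}
The left inequality, which is elementary, proves Conjecture \ref{conjA}. The right inequality shows that Theorem \ref{MS}(2) remains asymptotically true far outside the range $k\le n$. Indeed $j\sim\log k/\log\log k$, so $c(n,k)/k\to1$ as $n\to\infty$, uniformly for $k\le e^{\sqrt n}$.

The right inequality says nothing when $n$ is fixed and $k$ is large. For that range we prove
\[\lim_{k\to\infty}c(n,k)=\infty\qquad\text{for every }n\ge3.\]
Thus Conjecture \ref{conjB} fails for every $n\ge3$ and every $r\ge n$, once $k$ is large enough. For $n\ge6$ we find exactly where (\ref{old}) stops being an equality: $c(n,k)=n$ if and only if $n\le k\le n+2$.

We also describe the first nonzero module $\gamma_{n,n+1}$ for every $n$. Its multiplicities are the dimensions of certain subspaces of zero weight spaces for $GL_n$, defined without reference to LAnKes. From this we obtain the decomposition of $\rho_{n,5}$ for all $n$, see Corollary \ref{cor5}.

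We do not decompose $\rho_{n,k}$ in general, and we obtain no rate of growth for $c(n,k)$ when $n$ is fixed. We do not know whether the factor $j^2$ in (\ref{new}) can be replaced by a constant.

\begin{remark}
Theorem \ref{MS} is an ingredient of our proofs, and we borrow several other ideas. The reduction of Conjecture \ref{conjA} to the nonvanishing of certain words is in \cite[Section 4]{FHSW}. The study of $\rho_{n,k}$ one tree at a time, and the use of the sum of all transpositions (here a Casimir operator), appear in \cite{FHW}. Section \ref{secsand} rests on the theory of sandwiches of Kostrikin and Zel'manov \cite{KZ} and on the approach to it through Lyndon words, due to Chanyshev \cite{Ch} and to Backelin.
\end{remark}

Section \ref{secpre} fixes notation. In Section \ref{secrel} we turn the relations of $\mathrm{Lie}_n(m)$ into differential equations for polynomials indexed by trees. Section \ref{secdepth} proves the right inequality in (\ref{new}). In Section \ref{secfirst} we solve the equations for $k=n+1$, and in Section \ref{secsand} we prove two nilpotency results. The main theorem and its corollaries are in Section \ref{secmain}.

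\section{Preliminaries}\label{secpre}
Here we set up notation for trees, for the general linear group, and for LAnKes with odd generators.

\subsection{Trees and bracketed words}
A \textit{tree on $[k]$} is a rooted tree with vertex set $[k]=\{1,\dots,k\}$. For a vertex $u$, let $d_u$ be its number of children and put $\ell_u=n-d_u$. Thus $\sum_ud_u=k-1$. The \textit{depth} of a vertex is its distance from the root, and $\|T\|$ is the sum of the depths of all vertices of $T$.

Numbering the brackets of a bracketed permutation gives a tree on $[k]$, in which $v$ is a child of $u$ if bracket $v$ is an argument of bracket $u$. The other arguments of $u$ form a set $B_u$ of $\ell_u$ letters. Words whose tree is a path starting at the root are called \textit{combs}. They span $\mathrm{Lie}_n(m)$ \cite[Proposition 3.1]{FHW}.

For a skew-symmetric bracket, (\ref{GJI}) is equivalent to
\begin{equation}\label{GJI2}
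[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[[x_1,\dots,x_{i-1},y_1,x_{i+1},\dots,x_n],x_i,y_2,\dots,y_{n-1}],
\end{equation}
see \cite[Section 3]{FHSW}.

\subsection{Weyl modules and polarization operators}
A sequence $\eta\in\Z^k$ is \textit{dominant} if it is weakly decreasing. We then write $K_\eta(\C^k)$ for the irreducible rational $GL_k$-module of highest weight $\eta$. We put $\eta^*=(-\eta_k,\dots,-\eta_1)$, and $\eta+a=(\eta_1+a,\dots,\eta_k+a)$ for $a\in\Z$. The conjugate of a partition $\lambda$ is $\lambda'$.

Let $V=\C^r$. The matrix units of $\mathfrak{gl}_k$ act on polynomials in $x_1,\dots,x_k\in V$ by
\[E_{uv}F=\frac{d}{dt}F(x_1,\dots,x_{v-1},x_v+tx_u,x_{v+1},\dots,x_k)\Big|_{t=0}.\]
There is a Hermitian inner product for which $E_{uv}$ and $E_{vu}$ are adjoint. Cauchy's formula reads
\begin{equation}\label{cauchy}
\C[V^k]=\bigoplus_\lambda K_\lambda(V)^*\otimes K_\lambda(\C^k),
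\end{equation}
where $\lambda$ runs over the partitions with at most $\min(r,k)$ parts. The Casimir operator $\sum_{u,v}E_{uv}E_{vu}$ acts on $K_\eta(\C^k)$ by the scalar
\[Q(\eta)=\sum_{i=1}^k\eta_i(\eta_i+k+1-2i).\]
On dominant sequences with a given sum, $Q$ is increasing for the dominance order.

\subsection{Odd generators}
Let $L(V)=\bigoplus_{k\ge0}L_k(V)$ be the free Filippov $n$-superalgebra generated by the purely odd space $V$, graded by the number of brackets. Every multilinear identity of LAnKes holds in $L(V)$, with the usual sign rule, and
\[L_k(V)\simeq(\rho_{n,k}\otimes\sgn)\otimes_{\Sg_m}V^{\otimes m}.\]
By Schur--Weyl duality, if $\lambda$ has at most $r$ parts, the multiplicity of $K_\lambda(V)$ in $L_k(V)$ equals that of $S^{\lambda'}$ in $\rho_{n,k}$. Hence
\begin{equation}\label{odd}L_k(\C^r)\ne0\iff c(n,k)\le r.\end{equation}

Let $R(a_1,\dots,a_{n-1})$ be the operator $b\mapsto[a_1,\dots,a_{n-1},b]$ on $L(V)$. By (\ref{GJI}) these operators are superderivations, and their span $\g$ is closed under supercommutators. For $x\in V$ put $D(x)=R(x,\dots,x)$. Since combs span and $R$ is symmetric in odd arguments,
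\begin{equation}\label{gen}L_{k+1}(V)=\sum_{x\in V}D(x)L_k(V).\end{equation}
In particular, $c(n,k)$ is weakly increasing in $k$.

\section{Relations of $\mathrm{Lie}_n(m)$}\label{secrel}
The aim of this section is to describe the dual of $L_k(V)$. We begin with one nonvanishing and one vanishing statement.

\begin{lemma}\label{nonzero}
No bracketed permutation is zero in $\mathrm{Lie}_n(m)$. Consequently $c(n,k)\le k-\lfloor(k-1)/n\rfloor$.
\end{lemma}
\begin{proof}
The entire functions on $\C^n$ form a LAnKe under the Jacobian determinant \cite{Fi}. For $p\in\C^n$ let $\mathbf e(p)$ be the function $z\mapsto e^{p\cdot z}$. Then
\[[\mathbf e(p_1),\dots,\mathbf e(p_n)]=\det(p_1,\dots,p_n)\,\mathbf e(p_1+\dots+p_n).\]
Substitute $\mathbf e(p_a)$ for each letter $a$ of a bracketed permutation. The result is an exponential times one factor $\det(q_1,\dots,q_n)$ for each bracket, where $q_i$ is the sum of the $p_a$ over the letters inside the $i$th argument. These $n$ sets of letters are nonempty and disjoint. So each factor is a nonzero polynomial in the $p_a$, and the word is nonzero.

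Let $q=\lfloor(k-1)/n\rfloor$. There is a bracketed permutation with $k$ brackets, $q$ of which have $n$ children. It is skew-symmetric in each $B_u$, and at most $k-q$ of these sets are nonempty. By Pieri's rule, the summands of the module it generates have at most $k-q$ columns.
\end{proof}

The \textit{inputs} of a connected set of brackets in a word are the arguments of these brackets that do not belong to the set. They may be letters or subwords.

\begin{lemma}\label{alt}
Consider a connected set of $q\ge2$ brackets in a word, and choose at least $n+q-1$ of its inputs. The alternating sum over all permutations of the chosen inputs is zero.
\end{lemma}
\begin{proof}
By Theorem \ref{MS}(1) and the Littlewood--Richardson rule, every summand of $\rho_{n,q}$ has at most $n+q-2$ rows. Alternation over $n+q-1$ or more letters therefore annihilates $\rho_{n,q}$. Now substitute the inputs for the letters.
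\end{proof}

In $L(V)$ it follows that a word vanishes if $n+q-1$ inputs of such a set are equal to the same $x\in V$.

\begin{definition}
Let $\mathcal F_{n,k}(V)$ be the space of families $F=(F_T)$ of polynomials $F_T\in\C[V^k]$, indexed by the trees on $[k]$, with the following properties.
\begin{enumerate}
\item[(F0)] $F_T$ is homogeneous of degree $\ell_u$ in $x_u$. In particular $F_T=0$ if some $\ell_u$ is negative.
\item[(F1)] $F_{\tau T}(x_1,\dots,x_k)=\sgn(\tau)^{n+1}F_T(x_{\tau(1)},\dots,x_{\tau(k)})$ for $\tau\in\Sg_k$.
\item[(F2)] If $v$ is a child of $u$ in $T$, then
\[E_{vu}F_T+\sum_{s}F_{T^s}=0.\]
Here $s$ runs over the children of $v$, and $T^s$ is obtained from $T$ by making $u$ the parent of $s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{model}
As $GL(V)$-modules,
\[\mathcal F_{n,k}(V)\simeq\Hom_{\Sg_m}\big(\rho_{n,k}\otimes\sgn,(V^*)^{\otimes m}\big)\simeq L_k(V)^*.\]
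\end{proposition}
\begin{proof}
Only the first isomorphism needs proof. Let $t$ be a bracketed permutation of $a_1,\dots,a_m$ with numbered brackets. List the root, then the arguments of bracket $1$, then those of bracket $2$, and so on, recording each bracket by its number. This is a rearrangement of $1,\dots,k,a_1,\dots,a_m$. Let $\epsilon(t)$ be its sign. By skew-symmetry, the element $\epsilon(t)\,t\otimes1$ of $\rho_{n,k}\otimes\sgn$ depends only on the tree $T$ and on $B=(B_1,\dots,B_k)$. Denote it by $\langle T,B\rangle$. Then $\sigma\langle T,B\rangle=\langle T,\sigma B\rangle$ for $\sigma\in\Sg_m$.

These symbols span $\rho_{n,k}\otimes\sgn$, with two kinds of defining relations. First, renumbering the brackets by $\tau$ multiplies a symbol by $\sgn(\tau)^{n+1}$, since it renames $k$ entries of the list and permutes $k$ blocks of length $n$. Second, each term on the right of (\ref{GJI2}) differs from the left side by one transposition in the list. So (\ref{GJI2}) takes the following form.
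\begin{itemize}
\item[$(*)$] Let $v$ be a child of $u$, and let $Y$ consist of the $n$ arguments of $v$ and one further argument of $u$. The $n+1$ symbols obtained by giving one element of $Y$ to $u$, and the others to $v$, have sum zero.
\end{itemize}

Ignore the relations for a moment. An equivariant map $\phi$ from the span of the symbols to $(V^*)^{\otimes m}$ is then a choice, for each $T$, of a multilinear form that is symmetric in each $B_u$. Giving the value $x_u$ to the letters of $B_u$, we write this form as $\ell_1!\cdots\ell_k!\,F_T(x_1,\dots,x_k)$. Thus the maps $\phi$ correspond bijectively to the families satisfying (F0), and the first kind of relation becomes (F1).

In $(*)$, let $T$ be the tree in which all brackets belonging to $Y$ are children of $v$. Then $Y$ contains $\ell_v+1$ letters, and $u$ has $\ell_u-1$ letters outside $Y$. The sum in $(*)$ is symmetric in each of these two sets and in each $B_w$ with $w\ne u,v$. Its image under $\phi$ is therefore zero if and only if it vanishes when these sets receive the values $x_v$, $x_u$ and $x_w$, respectively. Put
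\[C=(\ell_v+1)!\,(\ell_u-1)!\prod_{w\ne u,v}\ell_w!.\]
The terms that give a letter to $u$ contribute $C\,E_{vu}F_T$ in total, and the term that gives the bracket $s$ to $u$ contributes $C\,F_{T^s}$. This is (F2). An instance of (F2) not obtained in this way has $\ell_u\le0$, or $\ell_v\le-2$, or $\ell_w<0$ for some other $w$, and then all its terms vanish by (F0).
\end{proof}

For $u\ne w$, the polynomial $E_{uw}^pF_T$ is a multiple of the form $\phi\langle T,B\rangle$ evaluated with $\ell_u+p$ letters of $B_u\cup B_w$ equal to $x_u$. The path from $u$ to $w$ has $\dist(u,w)+1$ vertices. So Lemma \ref{alt}, twisted by the sign character, gives
\begin{equation}\label{distance}
E_{uw}^pF_T=0\qquad\text{if }\ \ell_u+p\ge n+\dist(u,w).
\end{equation}

\section{Trees of minimal depth}\label{secdepth}
\subsection{Strategy}
By (\ref{cauchy}), the Casimir operator is large on $\C[V^k]$ when $\dim V$ is much smaller than $k$. On the other hand, it is small on $F_T$ if low powers of all the $E_{uw}$ annihilate $F_T$. Relation (\ref{distance}) provides this for nearby vertices only. To treat distant ones we take $\|T\|$ as small as possible. Then a deep vertex may be replaced by its ancestor at a fixed small depth, at a cost equal to the number of children of that ancestor. This number turns out to be small too.

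\subsection{Minimal trees}
In this subsection we fix $k\ge2$, a nonzero $F\in\mathcal F_{n,k}(V)$, and a tree $T$ with $F_T\ne0$ for which $\|T\|$ is minimal.

\begin{lemma}\label{minimal}\leavevmode
\begin{enumerate}
\item If $a$ is a proper ancestor of $u$, then $E_{ua}F_T=0$.
\item If $b$ has smaller depth than $u$, then $d_u\le d_b+\dist(u,b)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In (F2) we have $\|T^s\|<\|T\|$, which settles the case where $a$ is the parent of $u$. The general case follows from $E_{ua}=[E_{uv},E_{va}]$, for $v$ strictly between $a$ and $u$.

(2) Put $\delta=\dist(u,b)$ and suppose that $d_u\ge d_b+\delta$. Let $t$ be a bracketed permutation with tree $T$, and let $\phi$ correspond to $F$ as in Proposition \ref{model}. The path from $u$ to $b$ contains no child of $u$. So the $d_u$ subwords that are children of $u$ and the $\ell_b$ letters in $B_b$ are inputs of this path. Their number is at least $n+\delta$, and by Lemma \ref{alt} the alternating sum over their permutations is zero. Each permutation that preserves the two sets contributes $t$. Every other permutation moves at least one subword from $u$ to $b$, and only letters from $b$ to $u$. It decreases $\|T\|$, so its term is annihilated by $\phi$. Hence $\phi$ annihilates $t$, contrary to $F_T\ne0$.
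\end{proof}

For distinct vertices $u,w$ define
\[h(u,w)=\ell_u+\max\{p\ge0:E_{uw}^pF_T\ne0\}.\]
Decompose $F_T$ into its mutually orthogonal isotypic components for the copy of $\mathfrak{gl}_2$ with indices $u,w$. A nonzero component of type $(\mu_1,\mu_2)$ is annihilated by $E_{uw}^p$ exactly when $\ell_u+p>\mu_1$. Thus $h(u,w)$ is the largest $\mu_1$ that occurs, and so $h(u,w)=h(w,u)$. On that component $E_{wu}E_{uw}$ acts by $(\mu_1-\ell_u)(\mu_1-\ell_w+1)$. Therefore
\begin{equation}\label{pair}
\langle E_{wu}E_{uw}F_T,F_T\rangle\le\big(h(u,w)-\ell_u\big)\big(h(u,w)-\ell_w+1\big)\langle F_T,F_T\rangle.
\end{equation}

\begin{lemma}\label{hbound}
Let $j$ be the least integer with $j!\ge k$. Then $h(u,w)\le n+6j-5$ for all $u\ne w$.
\end{lemma}
\begin{proof}
We first show that a vertex of depth $j$ has at most $2j-2$ children. Otherwise, by Lemma \ref{minimal}(2), every vertex of depth $i<j$ has at least $(2j-1)-(i+j-1)=j-i$ children. Then there are at least $j!\ge k$ vertices of depth $j$, which is impossible.

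Next let $a$ be a proper ancestor of $u$. Lemma \ref{minimal}(1) gives $h(u,a)=\ell_u\le n$. If $w\ne a,u$, then $[E_{ua},E_{aw}]=E_{uw}$ commutes with $E_{ua}$ and $E_{aw}$, so $E_{ua}^pE_{aw}^pF_T=p!\,E_{uw}^pF_T$. Hence $h(u,w)-\ell_u\le h(a,w)-\ell_a$, and
\begin{equation}\label{climb}h(u,w)\le h(a,w)+d_a.\end{equation}

It remains to treat vertices $u,w$ neither of which is an ancestor of the other. Let $a=u$ if $u$ has depth at most $j$, and otherwise let $a$ be the ancestor of $u$ of depth $j$. Define $b$ from $w$ in the same way. If $a=b$, then (\ref{climb}) gives $h(u,w)\le n+2j-2$. If $a\ne b$, then at most two applications of (\ref{climb}), followed by (\ref{distance}), give
\[h(u,w)\le h(a,b)+2(2j-2)\le(n+2j-1)+(4j-4).\qedhere\]
\end{proof}

\subsection{The Casimir estimate}
\begin{proposition}\label{casimir}
Let $k\ge2$ and let $j$ be as above. Then $k-c(n,k)<36j^2k/(n-1)$.
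\end{proposition}
\begin{proof}
Let $r=c(n,k)\le k$ and $V=\C^r$. By (\ref{odd}) and Proposition \ref{model} we may choose $F$ and $T$ as in the previous subsection, with $\langle F_T,F_T\rangle=1$. Put
\[A=\sum_{u,w}\langle E_{wu}E_{uw}F_T,F_T\rangle,\qquad A_0=kn^2-2n(k-1),\qquad s=6j-5.\]
The terms with $u=w$ contribute $\sum_u\ell_u^2=A_0+\sum_ud_u^2$. By (\ref{pair}) and Lemma \ref{hbound},
\[A\le A_0+\sum_{u,w}(d_u+s)(d_w+s+1)<A_0+(s+1)(s+2)k^2.\]

By (\ref{cauchy}), $A$ is a convex combination of numbers $Q(\lambda)$, where $\lambda$ is a partition of $m$ with at most $r$ parts. Since $m=kn-(k-1)$, we have $\sum_i\lambda_i^2\ge m^2/k\ge A_0$. The numbers $k+1-2i$, $1\le i\le r$, decrease and have mean $k-r$. So Chebyshev's sum inequality gives $\sum_i\lambda_i(k+1-2i)\ge m(k-r)$. Hence $A\ge A_0+m(k-r)$. The result follows, because $m>(n-1)k$ and $(s+1)(s+2)<36j^2$.
\end{proof}

\section{The first case outside the stable range}\label{secfirst}
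In this section we solve (F0)--(F2) for $k=n+1$ and $V=\C^n$. We then transfer the answer to $k=n+2$.

\subsection{Definitions and statement of the result}
\begin{definition}\label{defp}
Let $\eta\in\Z^n$ be dominant with sum zero. We denote by $p_n(\eta)$ the dimension of the space of vectors $v\in K_\eta(\C^n)$ of weight zero such that
\[\sigma v=\sgn(\sigma)v\ \text{ for all permutation matrices }\sigma,\qquad E_{12}^2v=0.\]
For all other $\eta$ we put $p_n(\eta)=0$.
\end{definition}

\begin{theorem}\label{first}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition of $n^2$. The multiplicity of $K_\lambda(\C^n)$ in $L_{n+1}(\C^n)$ is $p_n(\lambda-n)$.
\end{theorem}

\subsection{Proof of Theorem \ref{first}}
Put $k=n+1$ and $V=\C^n$. Let $\mathcal P$ be the space of polynomials $G(y_1,\dots,y_n)$ on $V^n$, of degree $n$ in each $y_i$, such that $f=G/\det^n$ is skew-symmetric and $E_{il}^2G=0$ for all $i\ne l$. By (\ref{cauchy}), the multiplicity of $K_\lambda(V)^*$ in $\mathcal P$ is $p_n(\lambda-n)$.

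Let $S$ be the tree with root $k$ and leaves $1,\dots,n$. If $F\in\mathcal F_{n,k}(V)$, then $F_S$ does not involve $x_k$, and $F_S\in\mathcal P$ by (F1) and (\ref{distance}). By Proposition \ref{model}, it suffices to prove that $F\mapsto F_S$ is a bijection onto $\mathcal P$.

\medskip\noindent\textit{Injectivity.}
Let $F\ne0$, take $T$ as in Lemma \ref{minimal}, and let $o$ be its root. Then $E_{uo}F_T=0$ for all $u\ne o$. The $n$ vectors $x_u$, $u\ne o$, generically span $V$, so $F_T$ does not depend on $x_o$. Hence $d_o=n$, and $F_S\ne0$ by (F1).

\medskip\noindent\textit{Surjectivity.}
Let $G\in\mathcal P$ and $f=G/\det^n$. Then $f$ is homogeneous of degree zero in each argument. For fixed $l$, the operators $E_{il}$ with $i\ne l$ commute and annihilate $\det$. So for $l\notin I$,
\begin{equation}\label{affine}
f\Big(y_1,\dots,y_l+\sum_{i\in I}t_iy_i,\dots,y_n\Big)=\Big(\prod_{i\in I}(1+t_iE_{il})f\Big)(y_1,\dots,y_n).
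\end{equation}
Put $\Delta_u=(-1)^u\det(x_1,\dots,\widehat{x_u},\dots,x_k)$, so that $\sum_u\Delta_ux_u=0$. Let $T$ be a tree on $[k]$ with root $o$. For $v\ne o$, let $y_v$ be the sum of the vectors $\Delta_wx_w$, where $w$ runs over $v$ and its descendants. By triangularity, the determinant of these $n$ vectors is $\pm\Delta_1\cdots\Delta_k$. Define
\begin{equation}\label{solution}
F_T=(-1)^o\,f(y_1,\dots,\widehat{y_o},\dots,y_k)\prod_{u=1}^k\Delta_u^{d_u}.
\end{equation}
Then $F_S=\pm G$. We check that this family lies in $\mathcal F_{n,k}(V)$.

\medskip\noindent\textit{Condition} (F0).
Multiplying $x_w$ by $t$ multiplies every $y_v$ by $t$, and also every $\Delta_u$ with $u\ne w$. So the degree of $F_T$ in $x_w$ is $\sum_{u\ne w}d_u=n-d_w$.

The $\Delta_u$ are pairwise nonproportional irreducible polynomials, and the denominator of $F_T$ is a product of powers of them. To see that $F_T$ is a polynomial, it is enough to show that the factor $f$ in (\ref{solution}) has a pole of order at most $d_u$ along $\Delta_u=0$. If $u\ne o$, then
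\[y_u=\Delta_u\Big(x_u+\Delta_u^{-1}\sum_sy_s\Big),\]
where $s$ runs over the children of $u$. By homogeneity and (\ref{affine}), the factor $f$ is a polynomial in $\Delta_u^{-1}$ of degree at most $d_u$. Its coefficients are polarizations of $f$, evaluated on the vectors $y_v$ with $y_u$ replaced by $x_u$. These vectors have determinant $\pm\prod_{w\ne u}\Delta_w$, so the coefficients have no pole along $\Delta_u=0$. If $u=o$, choose a child $s_0$ and argue in the same way with
\[y_{s_0}=-\Delta_o\Big(x_o+\Delta_o^{-1}\sum_{s\ne s_0}y_s\Big).\]

\medskip\noindent\textit{Condition} (F1).
The substitution $x_u\mapsto x_{\tau(u)}$ sends $\Delta_u$ to $\sgn(\tau)\Delta_{\tau(u)}$. It sends $y_v$ to $\sgn(\tau)$ times the vector $y_{\tau(v)}$ of the tree $\tau T$. The product in (\ref{solution}) therefore contributes the sign $\sgn(\tau)^n$. Since $f$ is skew-symmetric, the factor $(-1)^of$ transforms in the same way as $\Delta_o$ and contributes $\sgn(\tau)$.

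\medskip\noindent\textit{Condition} (F2).
Let $v$ be a child of $u$, and let $s$ run over the children of $v$. Write $g(y)$ for the factor $f$ with $y_v$ replaced by $y$, and write $g'$ for the differential of $g$ at $y_v$. Homogeneity gives $g'(y_v)=0$, and (\ref{affine}) gives $g(y_v-y_s)=g(y_v)-g'(y_s)$. Put
\[M=(-1)^o\,\frac{\Delta_u}{\Delta_v}\prod_w\Delta_w^{d_w}.\]
Passing from $T$ to $T^s$ raises $d_u$ by one, lowers $d_v$ by one, replaces $y_v$ by $y_v-y_s$, and changes no other $y_w$. Thus
\[F_{T^s}=M\big(g(y_v)-g'(y_s)\big).\]
The substitution $x_u\mapsto x_u+tx_v$ replaces $\Delta_v$ by $\Delta_v-t\Delta_u$. It fixes the other $\Delta_w$ and the vector $\Delta_ux_u+\Delta_vx_v$, hence every $y_w$ with $w\ne v$. It adds to $y_v$ the vector
\[-t\Delta_ux_v=-t\,\frac{\Delta_u}{\Delta_v}\Big(y_v-\sum_sy_s\Big).\]
Differentiating (\ref{solution}) at $t=0$, we obtain
\[E_{vu}F_T=M\Big(-d_v\,g(y_v)+\sum_sg'(y_s)\Big)=-\sum_sF_{T^s}.\]
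This completes the proof.\qed

\subsection{The numbers $p_n(\eta)$}
\begin{lemma}\label{pn}
Let $\eta\in\Z^n$ be dominant with sum zero.
\begin{enumerate}
\item $p_n(\eta)=p_n(\eta^*)$.
\item If $p_n(\eta)\ne0$, then $Q(\eta)=2n(n-1)$.
\item Suppose $\eta_n\ge-2$. Then $p_n(\eta)=1$ if the partition $\eta+2$ has Frobenius symbol of the form $(a_1+1,\dots,a_q+1\mid a_1,\dots,a_q)$, and $p_n(\eta)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Twist by the automorphism $A\mapsto(A^{-1})^{\mathsf T}$ of $GL_n$. It fixes the permutation matrices and sends $E_{12}$ to $-E_{21}$.

(2) Decompose a vector $v$ of weight zero under the copy of $SL_2$ with indices $i,l$. The transposition $(i\,l)$ acts by $(-1)^t$ on the component lying in irreducibles of dimension $2t+1$. If $v$ is as in Definition \ref{defp}, then only $t=1$ occurs. So $E_{li}E_{il}v=2v$ for all $i\ne l$, and the Casimir operator acts on $v$ by $2n(n-1)$.

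(3) Tensoring with $\det^2$ identifies the zero weight space, as an $\Sg_n$-module, with the weight space of $K_{\eta+2}(\C^n)$ for the weight $(2^n)$. There only $t\le2$ can occur, so the sign condition implies $E_{12}^2v=0$. By (\ref{cauchy}), $p_n(\eta)$ is then the multiplicity of $K_{\eta+2}(\C^n)$ in $\Lambda^n(S^2\C^n)$. This has the stated value by \cite[I.8, Example 6]{Mac}.
\end{proof}

\subsection{An action of $\Sg_{m+1}$}
The next lemma is the standard construction for cyclic operads \cite{GK}, and we claim no novelty for it. For $n=2$ it gives the Whitehouse module \cite{Wh}.

\begin{lemma}\label{cyclic}
For $k\ge2$, the module $\rho_{n,k}$ is the restriction of an $\Sg_{m+1}$-module whose irreducible summands have at most $k$ columns.
\end{lemma}
\begin{proof}
Consider unrooted trees with leaves $0,1,\dots,m$ and $k$ inner vertices of valency $n+1$, with an ordering of the edges at each inner vertex. Let $\mathcal T_k$ be their span, where reordering the edges at a vertex multiplies a tree by the sign of the reordering. This is an $\Sg_{m+1}$-module, and by Pieri's rule its summands have at most $k$ columns. List first, at each vertex, the edge leading towards $0$. This identifies $\mathcal T_k$ with the span of the bracketed permutations modulo skew-symmetry. So $\rho_{n,k}=\mathcal T_k/J_k$, where $J_k$ consists of the consequences of (\ref{GJI}). We show that $J_k$ is $\Sg_{m+1}$-stable.

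The $\Sg_{2n}$-module $\mathcal T_2$ corresponds to $S^2(\Lambda^n)$, so it contains $S^{(2^n)}$. Its restriction to $\Sg_{2n-1}$ corresponds to $\Lambda^n\otimes\Lambda^{n-1}$ and is multiplicity free. The quotient $\mathcal T_2/J_2\simeq S^{(2^{n-1},1)}$ is the restriction of $S^{(2^n)}$. Hence $J_2$ is the sum of the other $\Sg_{2n}$-summands, and it is $\Sg_{2n}$-stable.

Now $J_k$ is spanned by the elements obtained by grafting trees on the $2n$ leaves of an element of $J_2$, in such a way that the tree containing $0$ is grafted on the leaf $0$. Since $J_2$ is $\Sg_{2n}$-stable, the last requirement may be dropped. The resulting spanning set is $\Sg_{m+1}$-stable.
\end{proof}

Fix $k\ge3$. For dominant $\kappa\in\Z^k$ with sum $1-k$, let $a(\kappa)$ be the multiplicity of $S^{(\kappa+n)'}$ in $\rho_{n,k}$, where $n\ge\max(2,-\kappa_k)$. By Theorem \ref{dec} it does not depend on $n$. By Theorem \ref{MS}(2) it vanishes if $\kappa_k\le-k$.

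Let $b(\theta)$, for $\theta\in\Z^k$, be the multiplicity of $S^{(\theta+k)'}$ in the extension of $\rho_{k,k}$ given by Lemma \ref{cyclic}. We put $b(\theta)=0$ if $\theta+k$ is not a partition. With $\varepsilon_i$ the $i$th unit vector, the branching rule gives
\begin{equation}\label{branch}
a(\kappa)=\sum_{i=1}^kb(\kappa+\varepsilon_i)\qquad(\kappa_k\ge-k).
\end{equation}
If $b(\theta)\ne0$ and $\theta_k\le1-k$, then removing a suitable cell produces a $\kappa$ with $\kappa_k=-k$ and $a(\kappa)\ne0$, which is impossible. So for $\kappa_k=1-k$ only the last term of (\ref{branch}) survives. Theorem \ref{first}, with $n=k-1$, now yields
\begin{equation}\label{top}
b(\theta)=0\ \text{ if }\theta_k<2-k,\qquad b(\eta,2-k)=a(\eta,1-k)=p_{k-1}(\eta),
\end{equation}
the latter whenever $(\eta,2-k)$ is dominant and $\eta$ has sum zero.

\begin{proposition}\label{second}
If $n\ge4$, then
\[L_{n+2}(\C^n)\simeq K_{((n+1)^{n-1},\,n)}(\C^n)\oplus K_{(n+2,\,(n+1)^{n-2},\,n-1)}(\C^n).\]
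\end{proposition}
\begin{proof}
Take $k=n+2$. By (\ref{branch}) and (\ref{top}), the multiplicity of $K_\mu(\C^n)$ is
\begin{equation}\label{mult}
a(\mu-n,-n,-n)=\sum_{i=1}^{n+1}p_{n+1}\big((\mu-n,-n)+\varepsilon_i\big).
\end{equation}
So we must find the $\eta\in\Z^{n+1}$ with $p_{n+1}(\eta)\ne0$ and $\eta_{n+1}\le1-n$. Put $\zeta=\eta^*$. Then $p_{n+1}(\zeta)\ne0$ and $\zeta_1\ge n-1$.

Suppose $\zeta_{n+1}\le-3$, and let $i\le n$. The sum $\zeta_1+\dots+\zeta_i$ is at least $n-1$ if $\zeta_i\ge0$, and at least $n-i+3$ if $\zeta_i<0$. Thus $\zeta$ dominates $(n-1,0,0,0,(-1)^{n-4},-3)$. The value of $Q$ on this sequence is $2n^2+4n-6>2n(n+1)$, contrary to Lemma \ref{pn}(2).

Hence $\zeta_{n+1}\ge-2$. By Lemma \ref{pn}(3), $\zeta+2$ is $(n+1\mid n)$ or $(n,1\mid n-1,0)$. So $\eta$ is $(1^n,-n)$ or $(2,1^{n-2},-1,1-n)$, and $p_{n+1}(\eta)=1$ in both cases. Substituting in (\ref{mult}) gives the result.
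\end{proof}

\section{Nilpotency for odd generators}\label{secsand}
By (\ref{odd}), a lower bound for $c(n,k)$ is a nilpotency statement for $L(V)$. We prove a sharp one for $\dim V=n$, and then a qualitative one for every $V$.

\subsection{The case of $n$ generators}
\begin{proposition}\label{third}
If $n\ge6$, then $L_{n+3}(\C^n)=0$.
\end{proposition}
\begin{proof}
Let $V=\C^n$, with basis $e_1,\dots,e_n$. Composing two operators $R$ gives an equivariant map $S^{n-1}V\otimes S^{n-1}V\to\End L(V)$. By Lemma \ref{alt} with $q=2$, it annihilates the highest weight vector of $K_{(n-1+t,n-1-t)}(V)$ for $t\ge2$. So it factors through $K_{(n-1,n-1)}(V)\oplus K_{(n,n-2)}(V)$, which is the skew Weyl module of shape $(n,n-1)/(1)$; compare \cite[Section 4]{MS2}. We let the second row correspond to the operator applied last.

This module has a basis of semistandard tableaux \cite[Theorem II.3.16]{ABW}, and the second row of such a tableau contains at most one entry $1$. Hence $L_{n+3}(V)$ is spanned by elements $[e_{i_1},\dots,e_{i_{n-1}},z]$ with $z\in L_{n+2}(V)$ and at most one index equal to $1$.

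Suppose that $K_\lambda(V)$ occurs in $L_{n+3}(V)$. By Proposition \ref{second} we get $\lambda_1\le n+3$. By (\ref{gen}) and Pieri's rule, $\lambda/\mu$ is a horizontal strip of size $n-1$ for one of the two partitions $\mu$ in that proposition. Since $\lambda_{i+1}\le\mu_i$,
\[n-1=\sum_{i=1}^n(\lambda_i-\mu_i)\le\lambda_1-\mu_n\le4,\]
a contradiction.
\end{proof}

\subsection{A lemma on words}
Order the words in a finite ordered alphabet lexicographically. A nonempty word is a \textit{Lyndon word} if it is smaller than all its proper nonempty suffixes. The following is a form of the lemma of Backelin and Chanyshev (cf.\ \cite{Ch}). We include a proof.

\begin{lemma}\label{words}
Every right infinite word contains a factor $yy$, $ygy$ or $gyg$, where $y$ is a letter and $g$ is a Lyndon word.
\end{lemma}
\begin{proof}
The infinite words without such factors form a compact set that is stable under deleting the first letter. Suppose it is nonempty. Choose a minimal nonempty closed stable subset $X$, and let $W$ be the least word of $X$.

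Call a proper nonempty suffix of a word a \textit{border} if it is also a prefix. A nonempty prefix of $W$ that is not a Lyndon word has a border. Indeed, it has a proper suffix smaller than itself, and this suffix must be a prefix because $W$ is least in $X$.

By the minimality of $X$, every prefix of $W$ occurs again in $W$. For $l\ge1$ write $W=gyW'$, where $y$ is a letter, $W'$ agrees with $W$ in its first $l$ letters, and the possibly empty word $g$ is as short as possible. Some letter $y$ arises for infinitely many $l$. Since $yW'\in X$ and $X$ is closed, $yW\in X$. Fix one such $l$.

The word $yW$ begins with $ygy$, so $g$ is nonempty and is not a Lyndon word. Let $b$ be its shortest border. Then $b$ is a prefix of $W$ without a border, so it is a Lyndon word. Its length is less than $l$, by the choice of $g$. Therefore $W'$ begins with $b$, and $W$ contains $byb$. This is a contradiction.
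\end{proof}

\subsection{Any number of generators}
\begin{theorem}\label{nil}
If $n\ge3$ and $V$ is finite dimensional, then $L_k(V)=0$ for all large $k$.
\end{theorem}
\begin{proof}[Proof for $n\ge4$]
Call an even or odd element $c\in\g$ a \textit{sandwich} if $c^2=0$ and $c\,\g\,c=0$ in $\End L(V)$. Since $2n-2\ge n+2$, Lemma \ref{alt} with $q=2$ and $q=3$ shows that $D(x)$ is a sandwich for all $x\in V$.

The supercommutator of two sandwiches $a,b$ is a sandwich. To see this, note that $abab=abba=0$, and that for even or odd $g\in\g$ we have $abgba=0$ and
\[abgab=\pm abagb+ab[g,a]b=0.\]
The same holds with $a$ and $b$ interchanged.

Choose finitely many operators $D(x)$ that span all of them, and regard them as an ordered alphabet. For a Lyndon word $g$, let $[g]$ be its standard bracketing, formed with supercommutators. Then $[g]$ is a sandwich. Moreover $[g]$ equals $g$ plus a linear combination of larger words of the same length \cite[Theorem 5.1]{Re}; the proof does not depend on the signs in the commutators.

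Call a word \textit{normal} if, as an operator, it is not a linear combination of larger words of the same length. Every word is a combination of normal words of its length, and factors of normal words are normal. The relations $yy=0$, $y[g]y=0$ and $[g]y[g]=0$ show that the factors in Lemma \ref{words} are not normal. By that lemma and K\"onig's lemma, normal words have bounded length. So all long products of operators $D(x)$ vanish, and (\ref{gen}) finishes the proof.
\end{proof}

For $n=3$ we use the theorem of Kostrikin and Zel'manov \cite{KZ}: a Lie algebra is nilpotent if it is generated by finitely many elements $c$ such that $(\ad c)^2=0$ and $\ad c\,\ad a\,\ad c=0$ for all $a$. In characteristic zero the second condition follows from the first, by expanding $\ad[c,[c,a]]=0$.

\begin{proof}[Proof for $n=3$]
All elements of $L=L(V)$ are odd. So the bracket is symmetric, and $\g$ is an ordinary Lie algebra of derivations with
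\[[\delta,R(a,b)]=R(\delta a,b)+R(a,\delta b).\]
Let $x\in V$, $\delta=D(x)$ and $z=\delta x=[x,x,x]$. Lemma \ref{alt} gives $\delta^2=0$. Then $0=[\delta,\delta]=2R(z,x)$, and hence $0=[\delta,R(z,x)]=R(z,z)$.

The space $\g\oplus(L\otimes\C^2)$ is a Lie algebra with
\[[\delta,a\otimes p]=\delta a\otimes p,\qquad[a\otimes p,b\otimes q]=\det(p,q)R(a,b).\]
For three elements of $L\otimes\C^2$, the Jacobi identity follows from $\det(p,q)s+\det(q,s)p+\det(s,p)q=0$. Let $H=\bigoplus_{i\ge1}H_i$ be the subalgebra generated by $H_1=V\otimes\C^2$, graded by the number of letters. Then $H_2$ is spanned by the $D(x)$, and $H_3$ by the elements $z\otimes p$ with $z=[x,x,x]$. By (\ref{gen}), $H$ contains $L\otimes\C^2$. The formulas above give
\[(\ad(x\otimes p))^3=0,\qquad(\ad D(x))^3=0,\qquad(\ad(z\otimes p))^2=0.\]

Let $I=\bigoplus_{i\ge3}H_i$. The span of the elements $c\in I$ with $(\ad c)^2=0$ on $H$ is stable under the automorphisms $\exp(t\ad(x\otimes p))$, hence under $\ad H_1$. It contains $H_3$, so it equals $I$.

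We claim that $I$ is finitely generated. It is reached from $H$ by a finite chain of ideals, each of codimension one in the preceding one and complemented by an ad-nilpotent element. Let $A=\C c\oplus A'$ be one step. If $A$ is generated by $c$ and finitely many $g_i\in A'$, then $A'$ is generated by the finitely many nonzero elements $(\ad c)^lg_i$. This proves the claim.

So $I$ is generated by finitely many elements $c$ with $(\ad c)^2=0$. It is therefore nilpotent, and hence finite dimensional. Thus $H$ and $L$ are finite dimensional.
\end{proof}

\section{Main result for LAnKes}\label{secmain}
Recall that $c(n,k)$ is the least number of columns of a summand of $\rho_{n,k}$, that $\gamma_{n,k}$ is the sum of the summands with fewer than $k$ columns, and that $p_n$ is given by Definition \ref{defp}.

\begin{theorem}\label{main}
Let $n,k\ge2$.
\begin{enumerate}
\item If $j$ is the least integer with $j!\ge k$, then
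\[\Big\lfloor\frac{k-1}{n}\Big\rfloor\le k-c(n,k)<\frac{36\,j^2\,k}{n-1}.\]
Moreover, $\gamma_{n,k}=0$ if and only if $n\ge k$.
\item If $n\ge3$ is fixed, then $c(n,k)\to\infty$ as $k\to\infty$.
\item If $n\ge6$, then $c(n,k)=n$ if and only if $n\le k\le n+2$.
\item For every partition $\lambda=(\lambda_1,\dots,\lambda_n)$ of $n^2$, the multiplicity of $S^{\lambda'}$ in $\gamma_{n,n+1}$ is $p_n(\lambda-n)$.
\end{enumerate}
In particular, Conjecture \ref{conjA} is true, and Conjecture \ref{conjB} is false for every $n\ge3$.
\end{theorem}
\begin{proof}
(1) The inequalities are Lemma \ref{nonzero} and Proposition \ref{casimir}. The left one gives $\gamma_{n,k}\ne0$ for $k>n$, and the converse is Theorem \ref{MS}(2).

(2) This is Theorem \ref{nil} combined with (\ref{odd}).

(3) We have $c(n,k)=k$ for $k\le n$, and $c(n,k)$ is weakly increasing in $k$. Propositions \ref{second} and \ref{third} give $c(n,n+2)\le n<c(n,n+3)$.

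(4) This is Theorem \ref{first}.
\end{proof}

For small $n$, Lemma \ref{pn} determines all the numbers $p_n(\eta)$. The first line below was obtained in \cite{FHW} with the help of a computer calculation, and it provides a check on Theorem \ref{main}(4).

\begin{corollary}\label{corsmall}
We have
\begin{align*}
\gamma_{3,4}&\simeq S^{(3^2,1^3)}\oplus S^{(3,2^3)},\\
\gamma_{4,5}&\simeq S^{(4^3,1^4)}\oplus S^{(4^2,3,2^2,1)}\oplus S^{(4,3^4)},\\
\gamma_{5,6}&\simeq S^{(5^4,1^5)}\oplus S^{(5^3,4,2^2,1^2)}\oplus S^{(5^3,3^2,2^2)}\oplus S^{(5^2,4^2,3^2,1)}\oplus S^{(5,4^5)}.
\end{align*}
\end{corollary}
\begin{proof}
If $\eta_1\ge3$ and $\eta_n\le-3$, then $\eta$ dominates $(3,0,\dots,0,-3)$. For $n\le5$ this gives $Q(\eta)\ge6n+12>2n(n-1)$, so $p_n(\eta)=0$. In every other case Lemma \ref{pn}(3) applies to $\eta$ or to $\eta^*$. Thus $p_n(\eta)=1$ for the following sequences, and $p_n(\eta)=0$ otherwise:
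\begin{align*}
n=3:\quad&(2,-1,-1),\ (1,1,-2);\\
n=4:\quad&(3,-1,-1,-1),\ (2,1,-1,-2),\ (1,1,1,-3);\\
n=5:\quad&(4,-1,-1,-1,-1),\ (3,1,-1,-1,-2),\ (2,2,0,-2,-2),\\
&(2,1,1,-1,-3),\ (1,1,1,1,-4).
\end{align*}
Now add $n$ and conjugate.
\end{proof}

We finish with the case of five brackets.

\begin{corollary}\label{cor5}
Let $n\ge3$. Then $\rho_{n,5}$ is the restriction from $\Sg_{5n-3}$ to $\Sg_{5n-4}$ of
\begin{align*}
&S^{(5^{n-1},1^2)}\oplus S^{(5^{n-2},4,2,1)}\oplus S^{(5^{n-2},3^2,1)}\oplus S^{(5^{n-2},3,2,1^2)}\oplus S^{(5^{n-2},2^2,1^3)}\\
&\qquad\oplus S^{(5^{n-3},4^2,1^4)}\oplus S^{(5^{n-3},4,3,2^2,1)}\oplus S^{(5^{n-3},3^4)}.
\end{align*}
Its irreducible summands are thus obtained by removing one corner cell from these eight diagrams in all possible ways.
\end{corollary}
\begin{proof}
By (\ref{branch}) it suffices to find the numbers $b(\theta)$ for $k=5$. By (\ref{top}) they vanish for $\theta_5<-3$. For $\theta_5=-3$ they are the values of $p_4$ listed above, which give the last three diagrams.

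Let $X=\bigoplus_{\theta_5\ge-2}b(\theta)S^{(\theta+2)'}$. This is an $\Sg_7$-module whose summands have at most five columns. By (\ref{branch}) its restriction to $\Sg_6$ is the Lie representation, which by \cite{KW} is
\[\rho_{2,5}\simeq S^{(5,1)}\oplus S^{(4,2)}\oplus2S^{(4,1^2)}\oplus S^{(3^2)}\oplus3S^{(3,2,1)}\oplus S^{(3,1^3)}\oplus2S^{(2^2,1^2)}\oplus S^{(2,1^4)}.\]
This determines $X$. Since $(2^3)$ is absent, $(3,2^2)$ does not occur in $X$. Each of $(4,2,1)$, $(3^2,1)$ and $(3,2,1^2)$ occurs at most once, because $(4,2)$, $(3^2)$ and $(3,1^3)$ have multiplicity one. As $(3,2,1)$ has multiplicity three, each occurs exactly once. The rest of $X$ restricts to
\[S^{(5,1)}\oplus S^{(4,1^2)}\oplus S^{(2^2,1^2)}\oplus S^{(2,1^4)},\]
and so it is $S^{(5,1^2)}\oplus S^{(2^2,1^3)}$. This gives the first five diagrams.
\end{proof}

\end{document}
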